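\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\Dom}{\mathcal D}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Sc}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ilog}{I^{\mathrm{log}}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sys}{sys}
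\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\title{Volume and Systolic Bounds for Perverse Sheaves\\
on Hermitian Locally Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a finite-volume quotient of a bounded symmetric domain of any
rank by a torsion-free lattice. We show that the Euler characteristic of
a perverse sheaf on $X$ is at least an explicit multiple of the volume of
its support. In particular, it is positive unless the sheaf is zero. We
find the optimal multiple for products of balls and tube domains. On ball
quotients, equality characterizes totally geodesic subvarieties.

For sheaves with positive-dimensional support we obtain a lower bound that
is exponential in the systole, in every rank and uniformly in the lattice.
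Strict positivity and a systolic bound were proved for ball quotients by
Akdenizli and Memariansorkhabi. For noncompact ball quotients we also
remove their hypothesis on the systole and multiply their exponent by four.
\end{abstract}

\section*{Introduction}

The Singer--Hopf conjecture predicts the sign of the Euler characteristic
of a closed aspherical manifold. Its sheaf-theoretic form, due to
Liu--Maxim--Wang \cite{LMW}, predicts that $\chi(X,\Pc)\geq0$ for all
perverse sheaves $\Pc$ on an aspherical projective manifold $X$.
Akdenizli--Tran \cite{AT} proved this inequality on all finite-volume
Hermitian locally symmetric spaces. For quotients of the ball $\Ball^n$ by
neat lattices, Akdenizli--Memariansorkhabi \cite{AM} showed that it is
strict for $\Pc\neq0$, and bounded $\chi(X,\Pc)$ in terms of the systole.
We extend these two results to every rank and sharpen the bound for the
ball.

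Throughout, $\Dom$ is a bounded symmetric domain of dimension $n$,
$\Gamma$ is a torsion-free lattice in $G=\operatorname{Aut}(\Dom)^\circ$,
and $X=\Gamma\backslash\Dom$. We fix an invariant K\"ahler form $\omega$
of holomorphic sectional curvature at most $-1$. On the ball we take the
curvature to be exactly $-1$. For an irreducible closed subvariety
$Z\subset X$ of dimension $m>0$, put
\[
 v(Z)=\int_{Z_\reg}\Bigl(\frac{\omega}{4\pi}\Bigr)^m
 =\frac{m!}{(4\pi)^m}\vol(Z),
 \qquad \kappa_m=\Bigl(1+\frac1m\Bigr)^m .
\]
Set $v(Z)=1$ for a point, and $\kappa_0=1$. Perverse sheaves are
algebraically constructible. We write the characteristic cycle of $\Pc$ as
$\CC(\Pc)=\sum_\alpha\nu_\alpha[\Lambda_{Z_\alpha}]$, where $\Lambda_Z$ is
the conormal variety of $Z$, and put $m_\alpha=\dim Z_\alpha$.

\begin{maintheorem}\label{thm:positive}
Every $\Pc\in\Perv(X,\C)$ satisfies
\[
 \chi(X,\Pc)\geq\sum_\alpha\nu_\alpha\,\kappa_{m_\alpha}\,v(Z_\alpha).
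\]
In particular, $\chi(X,\Pc)>0$ whenever $\Pc\neq0$.
\end{maintheorem}

The criterion used in \cite{AM} requires a boundary twist of the
logarithmic cotangent bundle to be ample. This already fails for a product
of two compact curves. We use the following criterion instead.
Logarithmic growth is defined in Section~\ref{sec:boundary}.

\begin{maintheorem}\label{thm:criterion}
Let $\overline Y$ be a smooth projective variety, $D$ a simple normal
crossings divisor, and $\omega$ a K\"ahler form on
$Y=\overline Y\setminus D$. Suppose that $\omega$ has nonpositive
curvature operator and holomorphic sectional curvature at most $-1$, and
that the induced metric on $\Omega^1_{\overline Y}(\log D)$ has
logarithmic growth. Then the conclusions of Theorem~\ref{thm:positive}
hold on $Y$.
\end{maintheorem}

The best constant can be determined for a class of domains that covers
ball quotients and the Hilbert, Siegel and orthogonal modular varieties.

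\begin{maintheorem}\label{thm:sharp}
Suppose that each irreducible factor of $\Dom$ is a ball or is of tube
type. Then every $\Pc\in\Perv(X,\C)$ satisfies
\[
 \chi(X,\Pc)\geq\sum_\alpha\nu_\alpha\,(m_\alpha+1)\,v(Z_\alpha).
\]
If $\Dom=\Ball^n$, equality holds if and only if the smooth locus of every
$Z_\alpha$ is totally geodesic. If all factors are of tube type,
$m_\alpha+1$ may be replaced by $2^{m_\alpha}$.
\end{maintheorem}

Equality occurs for all $1\leq m\leq n$: take $\Pc=f_*\C[m]$, where $f$ is
a finite totally geodesic immersion of an $m$-dimensional Picard modular
variety into an $n$-dimensional one. We have not been able to prove the
constant $m+1$ for the remaining domains. Theorem~\ref{thm:positive}
misses it by a factor of at most $(m+1)/2$.

For $\gamma\in\Gamma$ let $\ell(\gamma)=\inf_z\dist(z,\gamma z)$, and define
\[
 \sys(X)=\inf\{\ell(\gamma):\gamma\in\Gamma,\ \Ad\gamma
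 \text{ is not unipotent}\}.
\]
If $X$ is compact, or is a ball quotient with neat lattice, this is the
length of a shortest closed geodesic. So it agrees with the systole used
in \cite{AM}.

\begin{maintheorem}\label{thm:systolic}
Let $s=\sys(X)$, and suppose that the support of $\Pc\in\Perv(X,\C)$ has
an irreducible component of dimension $m>0$.
\begin{enumerate}
\item There is $c>0$, depending only on $(\Dom,\omega)$, such that
$\chi(X,\Pc)\geq c\,e^{cms}$.
\item If $\Dom=\Ball^n$ and $X$ is proper, then
$\chi(X,\Pc)\geq(m+1)\sinh^{2m}(s/4)$.
\item If $\Dom=\Ball^n$ and $X$ is nonproper, then
$\chi(X,\Pc)\geq(m+1)\sinh^{2m}(s/8)$.
\end{enumerate}
\end{maintheorem}

In the situation of (ii), \cite[Theorem~C]{AM} gives $\sinh^{2m}(s/4)$. In
the situation of (iii) it gives $(e^{s/16}/4\pi)^m$, provided
$s\geq4\log(5n+(4\pi)^4)$. Our bound holds for all $s$, is larger
throughout that range, and grows like $e^{ms/4}$. We do not claim that the
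exponents are optimal. By (i), the least Euler characteristic of a
perverse sheaf with positive-dimensional support diverges along any
sequence of quotients of $\Dom$ whose systoles diverge. The quotients need
not be commensurable.

\begin{maincorollary}\label{cor:betti}
\leavevmode
\begin{enumerate}
\item Let $Z\subset X$ be irreducible and projective of dimension $m>0$,
and let $\mathcal L$ be a semisimple local system of rank $r$ on a smooth
dense Zariski-open subset of $Z$. Then
\[
 \dim IH^m(Z,\mathcal L)\geq\frac{\kappa_m}{m+1}\,r\,v(Z).
\]
For the domains of Theorem~\ref{thm:sharp},
$\dim IH^m(Z,\mathcal L)\geq r\,v(Z)$.
\item Let $\Gamma$ be neat and arithmetic, and let $L$ be the ample
extension of $K_X$ to the Baily--Borel compactification. Then
\[
 \chi(X,\Pc)\geq\sum_\alpha\nu_\alpha\,n^{-m_\alpha}\deg_L\overline{Z}_\alpha .
\]
Hence the cycles $\sum_\alpha\nu_\alpha\overline Z_\alpha$ attached to
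perverse sheaves of bounded Euler characteristic form a bounded family.
\end{enumerate}
\end{maincorollary}

\subsection*{Related work}

\begin{enumerate}
\item \textbf{Euler characteristics.}
For a smooth projective $Z\subset X$, the inequality
$(-1)^m\chi_{\rm top}(Z)>0$ follows from Gromov's theorem on K\"ahler
hyperbolic manifolds \cite{Gromov91}. Arapura--Patel \cite{AP} proved
nonnegativity for perverse sheaves on moduli of curves and of abelian
varieties. Strict positivity for sheaves of full support is proved in
\cite{AMP,AT}. For curves, Theorem~\ref{thm:positive} is a form of the
Schwarz lemma. For smooth projective subvarieties of ball quotients,
Theorem~\ref{thm:sharp} follows quickly from the Gauss equation. The
difficulties lie in higher rank and at the boundary.

\item \textbf{Chern forms.}
Chern forms are positive for Nakano positive and for dual Nakano positive
bundles \cite{Finski}, and for certain combinations of the two \cite{Wan}.
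Griffiths positivity does not suffice \cite{Du}. The cotangent curvature of
a submanifold of $\Dom$ is the sum of a Nakano semipositive term and a dual
Nakano semipositive term. Du \cite{Du} also expresses the top Chern form
as a Gaussian average, different from ours.

\item \textbf{Volumes of subvarieties.}
Hwang--To \cite{HT} bound volumes in terms of the injectivity radius.
Memariansorkhabi \cite{Mem} showed that every positive-dimensional
subvariety of a ball quotient meets the thick part, which is the geometric
input for Theorem~\ref{thm:systolic}(iii). In higher rank we replace this
statement by Proposition~\ref{prop:collapse}.
\end{enumerate}

\subsection*{Strategy of proofs}

Section~\ref{sec:forms} writes the top Chern form of a submanifold as the
expected determinant of a Gaussian quaternionic matrix. This device is
borrowed from the treatment of the fermion sign problem in physics
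\cite{WuZhang}. Along a line, the determinant is a nonnegative polynomial
in one variable, so its mean is controlled by its leading coefficient. We
choose the line by operator scaling, in the manner of Gurvits
\cite{Gurvits}. Section~\ref{sec:boundary} shows that no mass is lost at
the singularities or at the boundary. The index formula of Wu--Zhou, which
is also the starting point of \cite{AP,AT,AM}, then becomes a
Gauss--Bonnet formula.

Section~\ref{sec:systole} bounds volumes from below. Loops much shorter
than the systole generate unipotent groups, and this forces the volume of a
subvariety to grow exponentially on large balls. To start the growth we
show that a subvariety cannot have small volume in every ball of fixed
radius. That step is inspired by Gromov's vanishing theorem for amenable
covers \cite{Gromov82} and by the slicing arguments of Papasoglu
\cite{Pap}.

\section{Background on perverse sheaves}\label{sec:perverse}

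Let $Y=\overline Y\setminus D$, with $\overline Y$ smooth projective and
$D$ a simple normal crossings divisor. Put
$E=\Omega^1_{\overline Y}(\log D)$. For $\Pc\in\Perv(Y,\C)$, the
multiplicities $\nu_\alpha$ are positive integers. Each irreducible
component of the support is one of the $Z_\alpha$, and its multiplicity is
the generic rank of $\Pc$ along it \cite[\S4.3, Corollary~5.2.24]{Dimca}.

Let $\Ilog(Z)$ be the intersection number, in the total space of $E$, of
the closure of $\Lambda_Z$ with the zero section. It equals $1$ when $Z$ is
a point. The logarithmic index theorem \cite[Theorem~1.6]{WuZhou} reads
\begin{equation}\label{eq:index}
 \chi(Y,\Pc)=\sum_\alpha\nu_\alpha\Ilog(Z_\alpha).
\end{equation}

Let $m=\dim Z>0$. The quotient $E|_{Z_\reg}\to\Omega^1_{Z_\reg}$ embeds
$Z_\reg$ in a Grassmann bundle of $E$. Resolve the singularities of its
closure. We obtain a smooth projective variety $W$, a birational morphism
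$f:W\to\overline Z$, and an exact sequence of vector bundles
\[
 0\longrightarrow N\longrightarrow f^*E\longrightarrow F\longrightarrow0
\]
extending the conormal sequence of $Z_\reg$. The total space of $N$ maps
properly and birationally onto the closure of $\Lambda_Z$. The zero-section
intersection commutes with proper pushforward, and that of a subbundle is
the top Chern class of the quotient \cite[\S3.3]{Fulton}. Therefore
\begin{equation}\label{eq:nash}
 \Ilog(Z)=\int_Wc_m(F).
\end{equation}

\section{Chern form inequalities}\label{sec:forms}

\subsection{Curvature tensors}

Let $\omega=\sqrt{-1}\sum g_{k\bar l}\,dz_k\wedge d\bar z_l$ be a K\"ahler
form in dimension $m$, with Riemannian metric
$2\sum g_{k\bar l}\,dz_k\,d\bar z_l$. At the center of normal coordinates,
put $R_{i\bar jk\bar l}=2\,\partial_i\partial_{\bar j}g_{k\bar l}$. This is
$-2$ times the usual curvature tensor. The holomorphic sectional curvature
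is at most $-1$ exactly when
\begin{equation}\label{eq:hsc}
 \sum R_{i\bar jk\bar l}\,u_i\bar u_ju_k\bar u_l\geq2|u|^4
 \qquad(u\in\C^m).
\end{equation}
For any tensor $R$ of this shape define
\[
 \Det R=\frac1{m!}\sum_{\sigma_1,\dots,\sigma_4\in S_m}
 \operatorname{sgn}(\sigma_1\sigma_2\sigma_3\sigma_4)
 \prod_{p=1}^mR_{\sigma_1(p)\overline{\sigma_2(p)}\sigma_3(p)\overline{\sigma_4(p)}}.
\]
This does not depend on the orthonormal basis. We set $\Det=1$ in dimension
zero. Expanding the determinant of the curvature matrix gives
\begin{equation}\label{eq:chernform}
 c_m(\Omega^1,\omega)=\frac{\Det R}{m!}\Bigl(\frac\omega{4\pi}\Bigr)^m .
\end{equation}
Let $R^\tau$ be obtained from $R$ by exchanging $j$ and $l$. Then
$\Det R^\tau=\Det R$.

Write $(M\otimes M)_{i\bar jk\bar l}=M_{ij}M_{kl}$. We use three convex
cones, each preserved by restriction to subspaces:
\begin{align*}
 \Hc&=\Bigl\{\textstyle\sum_aM^a\otimes M^a:\ M^a\text{ Hermitian}\Bigr\},\\
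 \Kc&=\bigl\{R\in\Hc:\ R_{i\bar jk\bar l}=R_{k\bar ji\bar l}\bigr\},\\
 \Sc&=\Bigl\{\textstyle\sum_bS^b_{ik}\overline{S^b_{jl}}:\
 S^b\text{ complex symmetric}\Bigr\}.
\end{align*}
The elements of $\Hc$ correspond to the positive semidefinite quadratic
forms $h\mapsto\sum_a\tr(hM^a)^2$ on Hermitian matrices. By
Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
 \sum_aM^a\otimes M^a-P\otimes P\in\Hc
 \quad\text{if }P=\sum_at_aM^a,\quad t_a\in\R,\quad\sum_at_a^2\leq1 .
\end{equation}
A K\"ahler metric has nonpositive curvature operator exactly when its
tensor lies in $\Kc$. This holds for symmetric spaces of noncompact type,
and it implies nonpositive bisectional curvature. By the Gauss equation, a
complex submanifold then has tensor
\begin{equation}\label{eq:gauss}
 R+\Sigma,\qquad R\in\Kc,\quad\Sigma\in\Sc .
\end{equation}
Here $R$ is the restriction of the ambient tensor, and $\Sigma=0$ exactly
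when the second fundamental form vanishes.

\subsection{A Gaussian formula}

Below, the $x_a$ are standard real Gaussian variables and the $\zeta_b$ are
standard complex ones, all independent.

\begin{lemma}\label{lem:gaussian}
Let $R=\sum_aM^a\otimes M^a\in\Hc$, and let $\Sigma\in\Sc$ be given by
matrices $S^b$.
\begin{enumerate}
\item $\Det R=\EE\,|\det\sum_a\zeta_aM^a|^2$. Consequently
$\Det(R+R')\geq\Det R$ for all $R'\in\Hc$.
\item If $R\in\Kc$, then with $M=\sum_ax_aM^a$ and $S=\sum_b\zeta_bS^b$,
\[
 \Det(R+\Sigma)=\EE\det Q(M,S),\qquad
 Q(M,S)=\begin{pmatrix}M&S\\-\overline S&\overline M\end{pmatrix}.
\]
\item $\det Q(M,S)\geq0$ for all complex $m\times m$ matrices $M,S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Work in the exterior algebra on $4m$ generators
$\psi_i,\bar\psi_i,\xi_i,\bar\xi_i$. Let $\langle\,\cdot\,\rangle$ denote
the coefficient of $\prod_i\psi_i\bar\psi_i\prod_i\xi_i\bar\xi_i$, and put
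$\widehat R=\sum R_{i\bar jk\bar l}\psi_i\bar\psi_j\xi_k\bar\xi_l$. By
definition,
\begin{equation}\label{eq:berezin}
 \Det R=\langle\exp\widehat R\rangle .
\end{equation}
For elements $A,A'$ of degree two we have $\EE\,e^{xA}=e^{A^2/2}$ and
$\EE\,e^{\zeta A+\bar\zeta A'}=e^{AA'}$.

Apply the second identity to $A=\psi^{\mathsf t}M^a\bar\psi$ and
$A'=\xi^{\mathsf t}M^a\bar\xi$. This gives
$\Det R=\EE[\det(\sum\zeta_aM^a)\det(\sum\bar\zeta_aM^a)]$, which is the
formula in (i). Monotonicity follows because distinct monomials in the
$\zeta_a$ are orthogonal.

For (ii), put $A_a=\psi^{\mathsf t}M^a\bar\psi+\xi^{\mathsf t}M^a\bar\xi$.
The symmetry of $R$ in $i,k$ gives
$\sum_a(\psi^{\mathsf t}M^a\bar\psi)^2=0$, and likewise for $\xi$. Hence
$\frac12\sum_aA_a^2=\widehat R$. Also
$\widehat\Sigma=\sum_b(\psi^{\mathsf t}S^b\xi)
(\bar\xi^{\mathsf t}\overline{S^b}\bar\psi)$. Thus
\[
 \exp(\widehat R+\widehat\Sigma)=\EE\exp\bigl(
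 \psi^{\mathsf t}M\bar\psi+\xi^{\mathsf t}M\bar\xi
 +\psi^{\mathsf t}S\xi+\bar\xi^{\mathsf t}\overline S\bar\psi\bigr).
\]
Since $M^{\mathsf t}=\overline M$, the exponent equals
$\theta^{\mathsf t}Q(M,S)\theta'$, where $\theta=(\psi,-\bar\xi)$ and
$\theta'=(\bar\psi,\xi)$. We have $\langle\prod_p\theta_p\theta'_p\rangle=1$,
so $\langle\exp(\theta^{\mathsf t}Q\theta')\rangle=\det Q$.

The matrices $Q(M,S)$ form the complex realization of the algebra of
quaternionic $m\times m$ matrices. Each is similar to its complex
conjugate, so its determinant is real. The invertible ones form the
connected group $\mathrm{GL}_m(\mathbb H)$, which proves (iii).
\end{proof}

\begin{lemma}\label{lem:line}
Let $R\in\Kc$ and $\Sigma\in\Sc$. If $P$ is Hermitian and
$R-P\otimes P\in\Hc$, then
\[
 \Det(R+\Sigma)\geq m!\,(\det P)^2 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gaussian} we may assume $\det P\neq0$. Represent $R$ with
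$M^1=P$, and fix all Gaussian variables except $x=x_1$. Then $\det Q(M,S)$
is a nonnegative polynomial in $x\in\R$ of degree $2m$, with leading
coefficient $(\det P)^2$. It therefore equals $(\det P)^2|q(x)|^2$ for a
monic complex polynomial $q$ of degree $m$. The monic Hermite polynomial of
degree $m$ has mean square $m!$ and is orthogonal to all polynomials of
lower degree. Hence $\EE|q(x)|^2\geq m!$. Now average over the remaining
variables.
\end{proof}

\begin{proposition}\label{prop:general}
If $R\in\Kc$ satisfies \eqref{eq:hsc} and $\Sigma\in\Sc$, then
$\Det(R+\Sigma)\geq m!\,\kappa_m$.
\end{proposition}

\begin{proof}
For positive definite $h$ with $\det h=1$, put $\Phi(h)=\sum_a\tr(hM^a)^2$.
Average \eqref{eq:hsc} over a complex Gaussian vector with
$\EE\,u_i\bar u_j=h_{ji}$. By Wick's formula and the symmetry of $R$, the
left side has mean $2\Phi(h)$. Therefore
\[
 \Phi(h)\geq(\tr h)^2+\tr(h^2)\geq m^2+m .
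\]
In particular $\Phi$ is proper, so it attains a minimum $\mu\geq m^2+m$ at
some $h$. At that point $\sum_a\tr(hM^a)M^a$ is a multiple of $h^{-1}$, by
Lagrange multipliers. Taking the trace against $h$ shows that the multiple
is $\mu/m$. So \eqref{eq:cs} applies with $t_a=\tr(hM^a)/\sqrt\mu$ and
$P=(\sqrt\mu/m)h^{-1}$. Since $(\det P)^2=(\mu/m^2)^m\geq\kappa_m$, the
result follows from Lemma~\ref{lem:line}.
\end{proof}

Einstein metrics offer another choice of $P$. Suppose that an
$n$-dimensional manifold has tensor $R\in\Kc$ and
$c_1(K,\omega)=e\,\omega/4\pi$, with $e>0$. Then
$\sum_a\tr(M^a)M^a=e\one$ and $\sum_a\tr(M^a)^2=ne$. By \eqref{eq:cs},
\begin{equation}\label{eq:einstein}
 R-\frac en\,\one\otimes\one\in\Hc .
\end{equation}

\subsection{The sharp constant}

For a positive semidefinite matrix $g$, put
$B(g)=g\otimes g+(g\otimes g)^\tau$. The ball has tensor $B(\one)$. Up to
sign this is the tensor of $\PP^m$, normalized so that $\omega/4\pi$ is the
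hyperplane class. Gauss--Bonnet on $\PP^m$ gives $\Det B(\one)=(m+1)!$.
Changing basis, we get
\begin{equation}\label{eq:ball}
 \Det B(g)=(m+1)!\,(\det g)^2 .
\end{equation}

We need two more properties of these tensors. First,
$(g\otimes g)^\tau\in\Hc$: take $M^a=g^{1/2}E^ag^{1/2}$, with $E^a$ an
orthonormal basis of the Hermitian matrices. Second, for a linear form $y$
write $[y]_{i\bar jk\bar l}=y_i\bar y_jy_k\bar y_l$. Then $B(g)=\EE[y]$ for
a complex Gaussian $y$ of covariance $g$. By Carath\'eodory's theorem,
$B(g)$ is a finite sum of tensors $[y]$.

\begin{proposition}\label{prop:sharp}
Let $\Dom$ be as in Theorem~\ref{thm:sharp}, let $R$ be the restriction of
its tensor to an $m$-dimensional subspace $V$ of a tangent space, and let
$\Sigma\in\Sc$. Then $\Det(R+\Sigma)\geq(m+1)!$. For the ball, equality
holds if and only if $\Sigma=0$. If all factors are of tube type, then
$\Det(R+\Sigma)\geq2^mm!$.
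\end{proposition}

\begin{proof}
Write $\omega=\sum_pw_p\omega_p$, where $\omega_p$ is the invariant form on
the $p$th irreducible factor whose holomorphic sectional curvature has
maximum $-1$. In each factor choose an $\omega_p$-unit vector attaining the
maximum. Applying \eqref{eq:hsc} to their sum gives $\sum_pw_p\leq1$. Let
$g_p$ and $R_p$ be the pullbacks to $V$ of the metric and the tensor of
$\omega_p$. Then $\one=\sum w_pg_p$ and $R=\sum w_pR_p$.

An irreducible factor of rank $r$ and genus $q$ has
$c_1(K,\omega_p)=qr\,\omega_p/4\pi$. If it is of tube type, its dimension
is $qr/2$, and \eqref{eq:einstein} gives $R_p-2g_p\otimes g_p\in\Hc$. Let
$w_0$, $w_0g_0$ and $R_0$ be the sums of $w_p$, $w_pg_p$ and $w_pR_p$ over
the tube factors. If there are none, set $w_0$, $g_0$ and $R_0$ equal to
zero. By \eqref{eq:cs}, $R_0-2w_0\,g_0\otimes g_0\in\Hc$. For every
subspace $U\subset V$ of dimension $k$, Lemma~\ref{lem:line} and
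\eqref{eq:ball} now give
\begin{equation}\label{eq:tube}
 \Det\bigl((R_0+\Sigma)|_U\bigr)\geq k!\,(2w_0)^k\det(g_0|_U)^2
 \geq\Det\bigl(w_0B(g_0)|_U\bigr),
\end{equation}
because $2^k\geq k+1$. If all factors are of tube type, then $w_0g_0=\one$
and $w_0\leq1$. The case $U=V$ then proves the last assertion.

Number the other factors by $p\geq1$. They are balls, so they contribute
$\sum_{p\geq1}w_pB(g_p)$, which is a finite sum $\sum_j[y_j]$. Each
$\widehat{[y_j]}$ has square zero. Hence \eqref{eq:berezin} gives, for any
tensor $R'$,
\[
 \Det\Bigl(R'+\sum_j[y_j]\Bigr)
 =\sum_J\Bigl|\bigwedge_{j\in J}y_j\Bigr|^4\Det(R'|_{U_J}),
 \qquad U_J=\bigcap_{j\in J}\ker y_j .
\]
Applying \eqref{eq:tube} to each term, we obtain
\[
 \Det(R+\Sigma)\geq\Det(T+T^\tau),\qquad
 T=\sum_{p\geq0}w_p\,g_p\otimes g_p .
\]
Put $T_0=\one\otimes\one$. By \eqref{eq:cs}, $T-T_0\in\Hc$. The tensors
$T_0$, $T_0^\tau$ and $T^\tau$ also lie in $\Hc$. Two applications of
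Lemma~\ref{lem:gaussian}(i) yield
\[
 \Det(T+T^\tau)\geq\Det(T_0+T^\tau)=\Det(T_0^\tau+T)
 \geq\Det(T_0^\tau+T_0)=(m+1)! .
\]

For the ball, $R=B(\one)$ lies in $\Sc$: it is the covariance of a
nondegenerate Gaussian $S_0$ in the space of symmetric matrices. Apply
Lemma~\ref{lem:gaussian}(ii) with $M=0$. Keeping the terms of degree at
most one in $S$, we find
\[
 \Det(R+\Sigma)=\EE|\det(S_0+S)|^2
 \geq(m+1)!+\sum_b\EE\bigl|\tr(\operatorname{adj}(S_0)S^b)\bigr|^2 .
\]
Adjugates of symmetric matrices span the symmetric matrices. So the last
sum vanishes only if $\Sigma=0$.
\end{proof}

\section{The boundary and strict positivity}\label{sec:boundary}

Let $W$ be a smooth projective variety and $D$ an effective divisor with
defining section $\sigma$. Choose a smooth metric for which
$\lambda=-\log\|\sigma\|^2\geq2$. Let $F$ be a vector bundle on $W$ with a
smooth metric $h_0$. A metric $h$ on $F|_{W\setminus D}$ has
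\emph{logarithmic growth} if $\lambda^{-C}h_0\leq h\leq\lambda^Ch_0$ for
some $C$. This property passes to quotient bundles, and to pullbacks by
morphisms whose image is not contained in $D$.

\begin{lemma}\label{lem:lines}
Let $d=\dim W$. Suppose that line bundles $L_1,\dots,L_d$ carry smooth
metrics of logarithmic growth on $W\setminus D$, with Chern forms
$T_j\geq0$. Then
$\int_{W\setminus D}T_1\wedge\dots\wedge T_d=L_1\cdots L_d$.
\end{lemma}

\begin{proof}
Write $T_j=\theta_j+dd^c\varphi_j$, where $\theta_j$ is a smooth Chern form
on $W$ and $|\varphi_j|\leq C\log\lambda$. The form $dd^c\lambda$ extends
smoothly to $W$. Fix a K\"ahler form $\omega_0$. For large $A$,
\[
 \Theta:=A\omega_0-dd^c\sqrt\lambda+\sum_jT_j
 \ \geq\ \omega_0+\tfrac14\lambda^{-3/2}d\lambda\wedge d^c\lambda+\sum_jT_j .
\]
We have $\Theta\leq A'\omega_0+dd^cu$ for some $A'>0$, where
$u=\sum\varphi_j-\sqrt\lambda$ tends to $-\infty$ along $D$. A regularized
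maximum of $u$ and $-k$ is a smooth $A'\omega_0$-plurisubharmonic function
on $W$. It equals $u$ on any given compact subset of $W\setminus D$ once
$k$ is large. Hence $\int\Theta^d\leq\int(A'\omega_0)^d<\infty$.

Let $\rho$ be a smooth function equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and put $\rho_k=\rho(\lambda/k)$. The form $dd^c\rho_k$ is
supported where $k\leq\lambda\leq2k$, and
$\pm dd^c\rho_k\leq Ck^{-1/2}\Theta$. Integration by parts gives
\[
 \int\rho_k\,(T_1\cdots T_d-\theta_1\cdots\theta_d)
 =\sum_j\int\varphi_j\,dd^c\rho_k\wedge
 T_1\cdots T_{j-1}\theta_{j+1}\cdots\theta_d .
\]
The right side is $O(k^{-1/2}\log k)\int\Theta^d$. Let $k\to\infty$.
\end{proof}

\begin{proposition}\label{prop:GB}
Under the hypotheses of Theorem~\ref{thm:criterion}, every
$\Pc\in\Perv(Y,\C)$ satisfies
\begin{equation}\label{eq:GB}
 \chi(Y,\Pc)=\sum_\alpha\nu_\alpha
 \int_{(Z_\alpha)_\reg}c_{m_\alpha}(\Omega^1_{Z_\alpha},\omega).
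\end{equation}
The integrals converge absolutely, and the integral over a point is $1$.
The same formula holds on $X$.
\end{proposition}

\begin{proof}
Take $Z$, $W$ and $F$ as in \eqref{eq:nash}. Outside $f^{-1}(D)$, give $F$
the quotient metric $h$. It is smooth, Griffiths semipositive and of
logarithmic growth. Over $Z_\reg$ it is the metric induced by $\omega$. So
the tautological quotient on $\pi:\PP(F)\to W$ has a metric of logarithmic
growth with Chern form $T\geq0$.

The Segre forms $s_k=\pi_*T^{m-1+k}$ satisfy the pointwise identity
$(\sum s_k)(\sum(-1)^kc_k(F,h))=1$; see \cite{Guler}. Thus $c_m(F,h)$ is a
linear combination of products $s_{k_1}\cdots s_{k_p}$, with the same
coefficients as in cohomology. The integral of such a product is the
integral of $\prod_j\mathrm{pr}_j^*T^{m-1+k_j}$ over the $p$-fold fiber
product of $\PP(F)$ over $W$. By Lemma~\ref{lem:lines}, it converges and
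equals the corresponding Segre number. Therefore
$\int c_m(F,h)=\Ilog(Z)$, and \eqref{eq:GB} follows from \eqref{eq:index}.

Both sides of \eqref{eq:GB} are multiplied by the degree under a finite
\'etale cover. To treat $X$, we may therefore assume that it is a product
of neat arithmetic quotients and ball quotients with unipotent parabolic
elements \cite[\S2.2]{AT}. Choose for each factor a smooth projective
toroidal compactification with simple normal crossings boundary. For an
arithmetic factor, the invariant metric on $\Omega^1(\log D)$ has
logarithmic growth by \cite[Theorem~3.1, Proposition~3.4]{Mumford}. A ball
quotient has boundary coordinates $(w,z')$ in which $D=\{w=0\}$ and
$\omega$ is a multiple of $-dd^c\log u$, where $u=-c\log|w|^2-|z'|^2$
\cite{Mok}. In the frame $dw/w,dz'$, the eigenvalues of $\omega$ lie
between constant multiples of $u^{-2}$ and $u^{-1}$. Hence the product
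satisfies the hypotheses of Theorem~\ref{thm:criterion}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:positive}, \ref{thm:criterion}
and \ref{thm:sharp}]
Insert \eqref{eq:chernform} and \eqref{eq:gauss} into \eqref{eq:GB}.
Proposition~\ref{prop:general} gives the inequality in the first two
theorems. A nonzero perverse sheaf has a nonzero characteristic cycle, so
its Euler characteristic is positive. Proposition~\ref{prop:sharp} gives
Theorem~\ref{thm:sharp}. For the ball, continuity of the integrands shows
that equality holds exactly when $\Sigma$ vanishes on every
$(Z_\alpha)_\reg$.
\end{proof}

\section{Systolic bounds}\label{sec:systole}

In this section $s=\sys(X)$, and $Z\subset X$ is an irreducible closed
subvariety of dimension $m>0$. Constants denoted by $C$ depend only on
$(\Dom,\omega)$.

The volume of $Z$ is finite, by Theorem~\ref{thm:positive} applied to its
intersection complex. Integration over $Z$ is a closed current. Since $X$
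is complete, it has an exhausting sequence of cutoff functions whose
gradients tend uniformly to zero. Hence
\begin{equation}\label{eq:stokes}
 \int_Zd\beta=0
\end{equation}
for every smooth $(2m-1)$-form $\beta$ near $Z$ with $\beta$ and $d\beta$
bounded.

\subsection{Short loops and bounded primitives}

Put $k_0=(\dim G)^2$. For $z\in\Dom$ and $\rho>0$, let $\Gamma_{z,\rho}$ be
generated by the elements $\gamma\in\Gamma$ with
$\dist(z,\gamma z)<2\rho$. If $x\in X$ is the image of $z$, a
$\Gamma_{z,\rho}$-invariant form on $\Dom$ descends from $B(z,\rho)$ to
$B(x,\rho)$.

\begin{lemma}\label{lem:primitive}
There is a constant $C_0$ with the following property. If $2k_0\rho\leq s$,
then every element of $\Gamma_{z,\rho}$ is unipotent, and there is a smooth
$\Gamma_{z,\rho}$-invariant $1$-form $\alpha$ on $\Dom$ with
$d\alpha=\omega$ and $|\alpha|\leq C_0$.
\end{lemma}

\begin{proof}
Let $A_k\subset\operatorname{End}(\mathfrak g)\oplus\R$ be spanned by the
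pairs $(\Ad\gamma,1)$, for words $\gamma$ of length at most $k$ in the
generators. These spaces increase strictly until they stabilize, so
$A_{k_0}$ contains $(\Ad\gamma,1)$ for all $\gamma\in\Gamma_{z,\rho}$. A
word of length at most $k_0$ moves $z$ by less than $s$, and is therefore
unipotent. So the functional $(T,t)\mapsto\tr T-t\dim G$ vanishes on
$A_{k_0}$. It follows that $\tr\Ad\gamma^j=\dim G$ for all $j$ and all
$\gamma\in\Gamma_{z,\rho}$. Thus every such $\gamma$ is unipotent, and the
group is nilpotent by Kolchin's theorem.

The form $\omega$ has a potential with bounded gradient; compare
\cite{Gromov91}. Indeed, on each irreducible factor take a multiple of the
logarithm of the Bergman kernel in the Harish-Chandra realization. Up to
constants this is $\sum_j\log\cosh t_j$, where $(t_j)$ is the Cartan
projection, so it is Lipschitz. For suitable $C_0$, the set
\[
 \{d^c\varphi:\ dd^c\varphi=\omega,\ |d^c\varphi|\leq C_0\}
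\]
is therefore nonempty. It is convex and $G$-invariant. Two of its members
differ by the real part of a closed holomorphic $1$-form, so by Montel's
theorem it is compact for locally uniform convergence. A nilpotent group is
amenable, and hence fixes a member of this set.
\end{proof}

\subsection{Subvarieties do not collapse}

\begin{proposition}\label{prop:collapse}
There is $\varepsilon>0$, depending only on $(\Dom,\omega)$, with the
following property. If $s\geq24k_0$, then
$\vol(Z\cap B(x,4))\geq\varepsilon$ for some $x\in X$.
\end{proposition}

\begin{proof}
Let $x_1,x_2,\dots$ be a maximal $1$-separated subset of $X$, and put
$B_i=B(x_i,4)$. By the Bishop--Gromov inequality, each $B_i$ meets at most
$C$ of the others.

\emph{Step 1: local primitives.}
Lift $x_i$ to $z_i\in\Dom$ and apply Lemma~\ref{lem:primitive} with
$\rho=12$. We obtain a form $\tilde\alpha_i$ on $\Dom$ that descends to a
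form $\alpha_i$ on $B(x_i,12)$. We claim that if $B_i$ meets $B_j$, then
\[
 \alpha_j-\alpha_i=df_{ij}\ \text{ on }B_i,\qquad|f_{ij}|\leq C .
\]
Translate $z_j$ and $\tilde\alpha_j$ by an element of $\Gamma$ so that
$\dist(z_i,z_j)<8$. Then $\Gamma_{z_i,4}\subset\Gamma_{z_j,12}$. Write
$\tilde\alpha_j-\tilde\alpha_i=df$ on $\Dom$, with $f(z_i)=0$. The function
$f$ is $2C_0$-Lipschitz. For $\gamma\in\Gamma_{z_i,4}$, the difference
$f\circ\gamma-f$ is constant, and so its absolute value is at most
$2C_0\ell(\gamma)$. This is zero because $\gamma$ is unipotent. Hence $f$
descends to $B_i$, which proves the claim.

\emph{Step 2: a representative of $\omega$.}
Choose smooth functions $\delta_i$ with $|\delta_i-\dist(x_i,\cdot)|<1/2$
and $|d\delta_i|\leq2$. Let $I_i\subset[2,3]$ be intervals of positive
length, all but finitely many equal to $[2,3]$. Choose smooth nonincreasing
functions $\theta_i$, equal to $1$ to the left of $I_i$ and to $0$ to its
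right, with $|\theta_i'|\leq2/|I_i|$. Put
\[
 \tau_i=\theta_i\circ\delta_i,\qquad
 \phi_i=\tau_i\prod_{j<i}(1-\tau_j).
\]
The $\phi_i$ form a partition of unity subordinate to the $B_i$. Define
\[
 \beta=\sum_i\phi_i\alpha_i+\sum_{i,j}\phi_if_{ij}\,d\phi_j,\qquad
 \eta=-\sum_{i,j}f_{ij}\,d\phi_i\wedge d\phi_j .
\]
Using $\sum\phi_i=1$, one finds $\omega=\eta+d\beta$. Both $\beta$ and
$\eta$ are bounded, so \eqref{eq:stokes} gives
$\int_Z\omega^m=\int_Z\eta^m$.

Let $J$ run over the sets of $2m$ indices with
$\bigcap_{j\in J}B_j\neq\varnothing$. The form $\eta^m$ is a combination of
the forms $\bigwedge_{j\in J}d\tau_j$ with coefficients bounded by $C$,
independently of the $I_i$. Therefore
\begin{equation}\label{eq:wedge}
 \vol(Z)\leq C\sum_J\int_{Z_\reg}\Bigl|\bigwedge_{j\in J}d\tau_j\Bigr| .
\end{equation}

\emph{Step 3: random radii.}
Let $r=(r_i)$ be independent uniform variables in $[2,3]$. Put
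\[
 N_J(r)=\#\{x\in Z_\reg:\ \delta_j(x)=r_j\text{ for all }j\in J\},
 \qquad N=\sum_JN_J .
\]
By the area formula,
\begin{equation}\label{eq:area}
 \EE N_J\leq4^m\vol(Z\cap B_j)\qquad(j\in J).
\end{equation}
In particular $\EE N\leq C\vol(Z)<\infty$. The area formula also bounds the
$J$th integral in \eqref{eq:wedge} by $4^m$ times the mean of $N_J$ over
the box $\prod_iI_i$. So the mean of $N$ over every such box is at least
$\vol(Z)/C$. Dyadic boxes generate the product $\sigma$-algebra, and the
martingale convergence theorem gives
\begin{equation}\label{eq:as}
 N\geq\vol(Z)/C>0\quad\text{almost surely}.
\end{equation}

Now suppose that $\vol(Z\cap B_i)<\varepsilon$ for all $i$. Let $p_J$ be
the probability that $N_J\neq0$. Since $N_J$ counts points,
\eqref{eq:area} gives $p_J\leq4^m\varepsilon$ and $\sum_Jp_J<\infty$. The
variable $N_J$ depends only on the $r_j$ with $j\in J$, and $J$ meets at
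most $C$ of the sets $J'$. For $\varepsilon$ small we thus have
$\sum_{J'\cap J\neq\varnothing}p_{J'}\leq1/4$, and so
\[
 p_J\leq2p_J\prod_{J'\cap J\neq\varnothing}(1-2p_{J'}).
\]
This is the hypothesis of the Lov\'asz local lemma
\cite[Lemma~5.1.1]{AS} with weights $2p_J$. By that lemma, any finitely
many of the $N_J$ vanish simultaneously with probability at least
$\prod_J(1-2p_J)>0$. Passing to the limit, $N=0$ with positive probability.
This contradicts \eqref{eq:as}.
\end{proof}

\begin{proposition}\label{prop:volume}
If $s\geq24k_0$, then
\[
 \vol(Z)\geq\varepsilon\exp\Bigl(\frac m{C_0}\Bigl(\frac s{2k_0}-4\Bigr)\Bigr).
\]
\end{proposition}

\begin{proof}
Take $x$ from Proposition~\ref{prop:collapse}. Put $\rho=s/(2k_0)$ and
$V(t)=\vol(Z\cap B(x,t))$. By Lemma~\ref{lem:primitive}, $\omega=d\alpha$
on $B(x,\rho)$ with $|\alpha|\leq C_0$. For a Lipschitz function $u$ with
compact support in that ball,
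\[
 \int_Zu\,\omega^m=-\int_Zdu\wedge\alpha\wedge\omega^{m-1}
 \leq\frac{C_0}m\int_Z|du|\,\omega^m .
\]
Let $u$ decrease linearly from $1$ to $0$ between the radii $t$ and
$t+h<\rho$. We obtain $V(t+h)\geq(1+mh/C_0)V(t)$. Iterate from $t=4$ and
let $h\to0$.
\end{proof}

\subsection{Ball quotients}

The next estimate comes from the thick--thin argument of \cite{Mem}, and is
used in this form in \cite{AM}. In \cite[Theorem~A]{Mem} it is stated with
$s/2$ in place of $s/8$. In our normalization that version fails for the
thrice-punctured sphere, where $v=1/2$ and $\cosh(s/2)=3$. We therefore
include a proof.

\begin{lemma}\label{lem:thick}
If $\Dom=\Ball^n$, then $v(Z)\geq\sinh^{2m}(s/8)$. If in addition $X$ is
proper, then $v(Z)\geq\sinh^{2m}(s/4)$.
\end{lemma}

\begin{proof}
By Hwang--To \cite{HT}, $v(Z)\geq\sinh^{2m}(\rho/2)$ whenever $X$ has
injectivity radius at least $\rho$ at some point of $Z$. For proper $X$ we
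may take $\rho=s/2$. In general we show that $\rho=s/4$ is possible.

Let $\gamma,\gamma'$ be nontrivial unipotent elements with different fixed
points on $\partial\Ball^n$. In a suitable basis they lift to
\[
 \gamma=\begin{pmatrix}1&-u^*&a\\0&\one&u\\0&0&1\end{pmatrix},\qquad
 \gamma'=\begin{pmatrix}1&0&0\\w&\one&0\\b&-w^*&1\end{pmatrix},
\]
where $\re a=-|u|^2/2$, $\re b=-|w|^2/2$ and $ab\neq0$. Then
\[
 \tr(\gamma\gamma')=n+1-2\re(u^*w)+ab,\qquad
 \tr(\gamma\gamma'^{-1})=n+1+2\re(u^*w)+a\bar b .
\]
The sum is $2(n+1)+2a\re b$, whose real part is at least $2(n+1)$. If both
products were unipotent in $G$, both traces would have modulus $n+1$, and
so both would equal $n+1$. This would force $\re b=0$, then $w=0$, and then
$ab=0$. Hence one of the products is not unipotent. In particular, $\gamma$
and $\gamma'$ cannot both move a point by less than $s/2$.

For $q\in\partial\Ball^n$, let $T_q$ be the open set of points moved by
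less than $s/2$ by some nontrivial unipotent element of $\Gamma$ fixing
$q$. We have shown that the $T_q$ are disjoint. A fixed multiple of
$d^cb_q$, where $b_q$ is a Busemann function at $q$, is a bounded primitive
of $\omega$. Using it on each $T_q$, we get a bounded $\Gamma$-invariant
primitive on $\bigcup_qT_q$. If the injectivity radius were less than $s/4$
along all of $Z$, this primitive would descend to a neighborhood of $Z$.
Then \eqref{eq:stokes} would give $\vol(Z)=0$, which is absurd.
\end{proof}

\subsection{Proof of the systolic theorem}

\begin{proof}[Proof of Theorem~\ref{thm:systolic}]
Let $Z$ be the given component of the support. By
Theorem~\ref{thm:positive}, $\chi(X,\Pc)\geq v(Z)$. If $s\geq24k_0$, part
(i) follows from Proposition~\ref{prop:volume}. If $s<24k_0$, it follows
from $\chi(X,\Pc)\geq1$ after decreasing $c$. For the ball,
Theorem~\ref{thm:sharp} gives $\chi(X,\Pc)\geq(m+1)v(Z)$. Parts (ii) and
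(iii) then follow from Lemma~\ref{lem:thick}.
\end{proof}

\section{Middle Betti numbers and bounded families}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
For (i) we argue as in \cite[\S5]{AM}. Put $b_q=\dim IH^q(Z,\mathcal L)$.
By hard Lefschetz for semisimple perverse sheaves \cite{dC}, the $k$th
power of an ample class maps $IH^{m-k}$ isomorphically onto $IH^{m+k}$.
Hence $b_q\leq b_m$ whenever $q\equiv m\pmod2$. There are at most $m+1$
such degrees in $[0,2m]$, so
\[
 \chi(X,IC_Z(\mathcal L))\leq(m+1)\,b_m .
\]
The characteristic cycle of $IC_Z(\mathcal L)$ contains $\Lambda_Z$ with
multiplicity $r$. Now apply Theorem~\ref{thm:positive} or
Theorem~\ref{thm:sharp}.

For (ii), choose $\omega$ to be Einstein, with
$c_1(K_X,\omega)=e\,\omega/4\pi$. By \eqref{eq:einstein},
Lemma~\ref{lem:line} and \eqref{eq:chernform}, every $m$-dimensional
subvariety $Z$ satisfies
\[
 c_m(\Omega^1_Z,\omega)\geq n^{-m}c_1(K_X,\omega)^m\quad\text{on }Z_\reg .
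\]
The pullback of $L$ to a smooth toroidal compactification is
$K_{\overline X}+D$ \cite[Proposition~3.4]{Mumford}. So
Lemma~\ref{lem:lines}, applied on a resolution of the closure of $Z$, gives
$\int_{Z_\reg}c_1(K_X,\omega)^m=\deg_L\overline Z$. The inequality follows
from \eqref{eq:GB}. Effective cycles of bounded degree in a projective
variety are parametrized by finitely many Chow varieties, which gives the
last assertion.
\end{proof}

\end{document}
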